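\documentclass[12pt]{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\numberwithin{equation}{section}

\newcommand{\comp}{\mathbin{\#}}
\renewcommand{\d}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\w}{\wedge}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Mapping cones and the nerves of omega-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Steiner's theorem that strict omega-categories are equivalent to sets with complicial identities. The proof rests on a universal property for the nerve of a mapping cone, which is derived directly from the identities.
\end{abstract}

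\maketitle

\section{Introduction}\label{S1}

Street's nerve~\cite{Str} turns a strict $\omega$-category into a simplicial set, and there are two well-known ways to recover the $\omega$-category from extra structure on its nerve. Verity~\cite{V} uses a class of thin elements. Steiner~\cite{Alg} uses partial binary operations called wedges, which satisfy equations called complicial identities. Our purpose is to give a simpler proof of Steiner's theorem (\cite{Alg}, Theorem~13.3), which says that the nerve is an equivalence from $\omega$-categories to sets with complicial identities.

The original proof has two long parts. The first, which occupies the paper~\cite{Univ}, shows that the nerve of the oriented $n$-simplex is free on one generator. The second (\cite{Alg}, Sections 8--12) shows that nerves of globular pasting diagrams have the expected colimit property; for this, each diagram is made a retract of a simplex by an explicit idempotent operation. We replace both parts by one induction. It describes the morphisms out of the nerve of the mapping cone of a chain map (Theorem~\ref{T6.1}). Simplexes are iterated cones of identity maps and globular pasting diagrams are iterated cones of constant maps, so each of the two results follows in a few lines. We assume only the facts about chain complexes recalled in Section~\ref{S2}, which are also the starting point of the original proof. No theorem from \cite{Univ}, \cite{Alg} or~\cite{V} is assumed.

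Several ingredients come from earlier work. The factorisation in Section~\ref{S5} extends to mapping cones the one found by Steiner for simplexes (\cite{Univ}, Theorem~4.11; see also~\cite{Or}). Homotopical counterparts of special cases of Theorem~\ref{T6.1}, for weak complicial sets, are due to Maehara~\cite{M} for simplexes, to Gagna, Ozornova and Rovelli~\cite{GOR} for cones, and to Ozornova and Rovelli~\cite{OR} for suspensions. Proposition~\ref{P3.7} is the folding step of \cite{Alg}, Proposition~13.1, which has a cubical precursor in~\cite{ABS}. Proposition~\ref{P4.2} is a form of the uniqueness of thin fillers, due to Street~\cite{Fill} (see also \cite{Comp}, Theorem~8.1). We include proofs of everything that we use from these sources. A related recent theorem of Gepner and Heine~\cite{GH} describes higher categories as presheaves on the full category of oriented simplexes; there all morphisms between oriented simplexes are given from the outset, whereas here only the wedges and their identities are given.

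Section~\ref{S2} contains the background. Section~\ref{S3} draws some consequences from the complicial identities, and Section~\ref{S4} shows that the identities hold in nerves. In Section~\ref{S5} we factorise the elements in the nerve of a mapping cone, and in Section~\ref{S6} we prove the universal property. Section~\ref{S7} associates an $\omega$-category to each set with complicial identities, and Section~\ref{S8} contains the equivalence (Theorem~\ref{T8.3}).

\section{Chain complexes and $\omega$-categories}\label{S2}

We regard a (strict) $\omega$-category~$C$ as the union of its sets of $n$-cells $C_0\subset C_1\subset\ldots\,$. The source and target operations are $d_n^\pm\colon C\to C_n$, and $x\comp_n y$ is defined when $d_n^+x=d_n^-y$. We begin with some material from~\cite{Ch}.

\begin{definition}\label{D2.1}
A \emph{directed complex} is an augmented chain complex of free abelian groups, in nonnegative dimensions, with a prescribed basis. A chain is \emph{nonnegative} if its coefficients are nonnegative. A \emph{morphism} is a chain map preserving the augmentation~$\e$ and nonnegativity.

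Write $\d^+c$ and $\d^-c$ for the positive and negative parts of $\d c$. A directed complex is a \emph{Steiner complex} if $\e(\d^\pm)^na=1$ for each $n$-dimensional basis element~$a$, and if the basis has a partial order in which each~$a$ lies above the terms of $\d^-a$ and below the terms of $\d^+a$.
\end{definition}

A directed complex~$K$ gives an $\omega$-category $\nu K$. Its cells are the sequences $x=(x_0^-,x_0^+\mid x_1^-,x_1^+\mid\ldots)$ of nonnegative chains $x_q^\pm\in K_q$, almost all zero, with $\e x_0^\pm=1$ and $\d x_{q+1}^\pm=x_q^+-x_q^-$. The cell $d_n^\pm x$ agrees with~$x$ below dimension~$n$, has both $n$-dimensional entries equal to~$x_n^\pm$, and vanishes above dimension~$n$. Composition is given by $x\comp_ny=x-d_n^+x+y$. If $x$~is an $n$-cell, we call $x_n^-=x_n^+$ its \emph{$n$-chain}; for $n>0$ this vanishes exactly when $x$~is an $(n-1)$-cell. An $n$-dimensional basis element~$a$ of a Steiner complex gives an $n$-cell~$\langle a\rangle$, called an \emph{atom}, with entries $(\d^\pm)^{n-q}a$ for $q\leq n$.

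\begin{theorem}[\cite{Ch}, Theorems 5.11 and 6.1]\label{T2.2}
The functor~$\nu$ is fully faithful on Steiner complexes. If $K$~is a Steiner complex then $\nu K$ is freely generated by its atoms. That is, every $n$-cell is a composite of atoms of dimension at most~$n$, and an extension of a morphism from $(\nu K)_{n-1}$ to $(\nu K)_n$ amounts to a choice of $n$-cells, with the required sources and targets, as images for the $n$-dimensional atoms.
\end{theorem}

The $n$-chain is additive under~$\comp_q$ for $q<n$. Hence the $n$-dimensional atoms occurring in a composite expression for an $n$-cell are those of the terms of its $n$-chain.

\begin{lemma}\label{L2.3}
In a Steiner complex, a nonnegative cycle of positive dimension is zero.
\end{lemma}

\begin{proof}
Otherwise let $a$ be a maximal term of the cycle. Then $\d^+a$ is non-zero, and any of its terms must occur in $\d^-a'$ for some term~$a'$ of the cycle. This gives $a<a'$, a contradiction.
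\end{proof}

Let $\Delta(m)$ be the chain complex of the $m$-simplex. Its basis elements $\sigma=[i_0,\ldots,i_n]$ are identified with the non-empty subsets of $\{0,\ldots,m\}$. An order-preserving function~$f$ induces a morphism, also called~$f$, which takes~$\sigma$ to the set $f(\sigma)$ if $f$~is injective on~$\sigma$ and to zero otherwise. By \cite{Or}, Theorem~3.1 and its proof, $\Delta(m)$ is a Steiner complex, and $(\d^\pm)^q\sigma$ is the sum of the faces obtained by omitting the entries in positions $j_1<\ldots<j_q$ of alternating parity, with $j_1$~even for~$\d^+$ and odd for~$\d^-$.

\begin{lemma}\label{L2.4}
If $f$~is order-preserving then $(\nu f)\langle\sigma\rangle=\langle f(\sigma)\rangle$, where $f(\sigma)$ is the image set.
\end{lemma}

\begin{proof}
This is clear if $f$~is injective on~$\sigma$. It therefore suffices to consider $\sigma=[0,\ldots,n]$ and the surjection identifying $i$ with $i+1$. The surviving terms of $(\d^\pm)^q\sigma$ are those whose list $j_1,\ldots,j_q$ contains $i$ or $i+1$. Delete the last such entry and lower the later entries by~$1$. This is a bijection onto the lists for $(\d^\pm)^{q-1}[0,\ldots,n-1]$, and it takes each term to its image.
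\end{proof}

We also need the usual normal form for whiskering.

\begin{lemma}\label{L2.5}
Let $c$ be a composite of $n$-cells, one of which is~$e$, under operations~$\comp_q$ with $q<n$. Then there are cells $e=e_0,e_1,\ldots,e_n=c$ and $k$-cells $a_k,b_k$ such that $e_k=a_k\comp_{k-1}e_{k-1}\comp_{k-1}b_k$.
\end{lemma}

\begin{proof}
Let $E_k$ be the set of cells obtainable from~$e$ in $k$~such steps; it contains~$e$. We show by induction on~$k$ that $E_k$~is closed under $\comp_q$-composition with any $k$-cell~$f$ for $q<k$. For $q=k-1$ use associativity. For $q<k-1$ put $f'=d_{k-1}^+f$ and use the interchange law
$$f\comp_q(a\comp_{k-1}e'\comp_{k-1}b)
=(f\comp_qa)\comp_{k-1}(f'\comp_qe')\comp_{k-1}(f'\comp_qb),$$
or its analogue with~$f$ on the right.
\end{proof}

Let $D(n)$ be the Steiner complex with one basis element in dimension~$n$ and two in each lower dimension for which $\nu D(n)$ is free on an $n$-cell. A \emph{simple complex} is the colimit of a diagram
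\begin{equation}\label{E2.1}
D(p_0)\leftarrow D(q_1)\to D(p_1)\leftarrow\ldots\to D(p_k)
\qquad(k\geq0,\ p_{i-1}>q_i<p_i),
\end{equation}
where the leftward arrows are inclusions of targets and the rightward arrows are inclusions of sources. Simple complexes are Steiner complexes, and $\nu$~preserves these colimits (see~\cite{Sim}). The following observation is formal; compare~\cite{Be}.

\begin{proposition}\label{P2.6}
Let $P$ be a contravariant functor from simple complexes to sets which takes the colimits~\eqref{E2.1} to limits. Then the sets $P(D(n))$ are the sets of $n$-cells of an $\omega$-category, functorially in~$P$. For $P=\Hom(\nu(-),C)$ this $\omega$-category is~$C$.
\end{proposition}

\begin{proof}
The operations and axioms of an $\omega$-category~$C$ are defined on single cells or on composable pairs, triples or quadruples, so their domains have the form $\Hom(\nu S,C)$ with $S$ simple. By the Yoneda lemma and Theorem~\ref{T2.2}, the operations are induced by morphisms of simple complexes, and the axioms are equations between such morphisms. Now apply~$P$.
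\end{proof}

\section{Consequences of the complicial identities}\label{S3}

We take the axioms in the form given in \cite{Univ}, Definition~6.1. They appear with their domains written out in \cite{Alg}, Definition~3.1.

\begin{definition}\label{D3.1}
A \emph{set with complicial identities} is a simplicial set~$X$, with faces~$\d_i$ and degeneracies~$\e_i$, in which there is a \emph{wedge} $x\w_iy\in X_{m+1}$ whenever $x,y\in X_m$, $0\leq i<m$ and $\d_ix=\d_{i+1}y$. We write
$$x\circ_iy=\d_{i+1}(x\w_iy),$$
and we require the following identities.

(1) $\d_i(x\w_iy)=y$, $\d_{i+2}(x\w_iy)=x$, and
$$\d_k(x\w_iy)=\begin{cases}\d_kx\w_{i-1}\d_ky&(k<i),\\ \d_{k-1}x\w_i\d_{k-1}y&(k>i+2).\end{cases}$$

(2) $\e_ix=\e_i\d_{i+1}x\w_ix$ and $\e_{i+1}x=x\w_i\e_i\d_ix$ for $0\leq i<\dim x$.

(3) If $A=b\w_i(y\w_iz)$ then $A=(\d_{i+2}b\w_iy)\w_{i+1}\d_{i+1}A$.

(4) If $A=(x\w_iy)\w_{i+1}c$ then $A=\d_{i+2}A\w_i(y\w_i\d_ic)$.

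(5) $[x\w_i(y\circ_iz)]\w_i(y\w_iz)=(x\w_iy)\w_{i+1}[(x\circ_iy)\w_iz]$.

(6) If $A=(x\w_{i+1}y)\circ_{i+1}(y\w_iz)$ then
$$A\w_i(w\w_{i+1}\d_iA)=(\d_{i+3}A\w_iw)\w_{i+2}A.$$

(7) $(x\w_iy)\w_j(z\w_iw)=(x\w_{j-1}z)\w_i(y\w_{j-1}w)$ for $i\leq j-3$.

In (5)--(7) it follows from~(1) that each side is defined when the other is, and equality is then required. A \emph{morphism} is a simplicial map preserving wedges.
\end{definition}

By~(2), elements of $\im\e_i$ are identities for~$\circ_i$. By~(1),
\begin{equation}\label{E3.1}
\d_k(x\circ_iy)=\begin{cases}
\d_kx\circ_{i-1}\d_ky&(k<i),\\
\d_iy&(k=i),\\
\d_{i+1}x&(k=i+1),\\
\d_kx\circ_i\d_ky&(k>i+1).
\end{cases}
\end{equation}

\begin{notation}\label{N3.2}
Let $W_j$ be the image of~$\w_{j-1}$. Let $V_j$ be the set of composites $a\circ_ja'$ with $a\in W_{j+1}$ and $a'\in W_j$; these are the elements~$A$ of axiom~(6) with $i=j-1$.
\end{notation}

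An element $z\in W_j$ is equal to $\d_{j+1}z\w_{j-1}\d_{j-1}z$, so a simplicial map is a morphism if and only if it preserves each~$W_j$. We have $\d_kW_j\subset W_{j-1}$ for $k<j-1$ and $\d_kW_j\subset W_j$ for $k>j+1$. In dimensions greater than~$j$, the set~$W_j$ contains $\im\e_{j-1}$ and $\im\e_j$. Composing with identities, we see that $V_j$~contains $W_j$ and~$W_{j+1}$ in dimensions greater than $j+1$.

Axioms (5)--(7) will be used only through the next proposition.

\begin{definition}\label{D3.3}
Suppose that $u\w_pv$ is defined. The pair $(u,v)$ is \emph{$j$-admissible at~$p$} if $u,v\in W_j$, or if $p=j-2$, $u\in V_{j-1}$ and $v\in W_j$, or if $p=j+1$, $u\in W_j$ and $v\in V_j$.
\end{definition}

\begin{proposition}\label{P3.4}
If $(u,v)$ is $j$-admissible at~$p$, then $u\circ_pv\in W_j$. Moreover $u\w_pv\in W_{j+1}$ if $p\leq j-2$, and $u\w_pv\in W_j$ if $p\geq j+1$.
\end{proposition}

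\begin{proof}
Write the elements known to be in~$W_j$ as wedges. Then $u\w_pv$ has the form of one side of an axiom, as follows.
$$\begin{array}{l|l}
p\leq j-3&\text{right side of (7)}\\
p=j-2&\text{left side of (6)}\\
p=j-1&\text{left side of (5)}\\
p=j&\text{right side of (5)}\\
p=j+1&\text{right side of (6)}\\
p\geq j+2&\text{left side of (7)}
\end{array}$$
In the first two and last two cases, the other side of the axiom gives the assertion about $u\w_pv$, and applying~$\d_{p+1}$ gives $u\circ_pv\in W_j$. In the middle cases (5)~gives $u\circ_pv=(x\circ_iy)\w_iz$ and $u\circ_pv=x\w_i(y\circ_iz)$ respectively, where $i=j-1$.
\end{proof}

\begin{proposition}\label{P3.5}
If $k\geq j+2$ then $\e_kW_j\subset W_j$.
\end{proposition}

\begin{proof}
Let $z\in W_j$. In $\e_kz=z\w_{k-1}\e_{k-1}\d_{k-1}z$, the second factor is in $W_{j+1}\subset V_j$ if $k=j+2$, and it is in~$W_j$ by induction if $k>j+2$. Apply Proposition~\ref{P3.4}.
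\end{proof}

By~(2), the iterated degeneracies of a vertex~$a$ are closed under wedges. We call them the \emph{constant} elements at~$a$.

\begin{notation}\label{N3.6}
For $b\in X_0$, let $(X/b)_n$ be the set of elements of~$X_{n+1}$ with last vertex~$b$. The operations of~$X$, with the same indices, make $X/b$ a set with complicial identities, and the last face operations define a morphism $\pi\colon X/b\to X$. For $a\in X_0$, let $X(a,b)\subset X/b$ be the inverse image of the constant elements at~$a$; it too is a set with complicial identities.
\end{notation}

Axioms (3) and~(4) are needed only for the following result.

\begin{proposition}\label{P3.7}
For $0\leq i\leq n-2$ the function
$$c\mapsto(\e_i\d_{i+2}c\circ_{i+1}c,\ \d_{i+2}c,\ \d_ic)$$
is a bijection from~$X_n$ to the set of triples $(b,y,z)\in X_n\times X_{n-1}^2$ with
$$\d_iy=\d_{i+1}z,\qquad\d_{i+2}b=\e_i\d_{i+1}y,\qquad\d_ib=y\circ_iz.$$
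\end{proposition}

\begin{proof}
Let $(b,y,z)$ be the image of~$c$. By (2) and~(4),
\begin{equation}\label{E3.2}
\e_iy\w_{i+1}c=b\w_i(y\w_iz).
\end{equation}
Taking faces gives the three conditions and shows that $c=b\circ_i(y\w_iz)$. Conversely, given a triple, define~$c$ by this last formula. Then \eqref{E3.2} holds by (3) and~(2), and its faces show that $c$~is sent to $(b,y,z)$.
\end{proof}

\section{The nerve}\label{S4}

The nerve of an $\omega$-category~$C$ is the simplicial set $\alpha C$ with
$$(\alpha C)_m=\Hom(\nu\Delta(m),C).$$
In this section we recall its wedge operations and verify the identities.

Let $0<j<m$ and put $T_j=\{j-1,j,j+1\}$. Let $P\subset\Delta(m)$ be the sum of the faces opposite $j+1$ and $j-1$. Consider the chain map $\rho=f_-+f_+-f_0$, where $f_-$, $f_+$ and~$f_0$ move $j-1$, $j+1$ and both of these to~$j$, fixing the other vertices. It fixes the basis elements of~$P$ and annihilates those containing~$T_j$. Each remaining basis element~$\tau$ contains $j-1$ and $j+1$ but not~$j$, and $\rho\tau$ is the sum of the two \emph{neighbours} of~$\tau$, obtained by replacing $j-1$ or $j+1$ with~$j$. Thus $\rho$~is a morphism retracting $\Delta(m)$ onto~$P$.

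\begin{definition}\label{D4.1}
Let $x,y\in(\alpha C)_{m-1}$ satisfy $\d_{j-1}x=\d_jy$. By Theorem~\ref{T2.2} there is a unique morphism $\nu P\to C$ restricting to $x$ and~$y$ on the faces opposite $j+1$ and $j-1$. The wedge $x\w_{j-1}y$ is its composite with $\nu\rho$.
\end{definition}

Given $z\in(\alpha C)_m$, call a basis element~$\sigma$ of dimension $n>0$ \emph{thin} if $z\langle\sigma\rangle$ is an $(n-1)$-cell. Say that $z$~is \emph{thin on} a set of vertices if all the basis elements containing that set are thin. By Theorem~\ref{T2.2}, if the $n$-chain of an $n$-cell~$c$ is a sum of thin elements then $zc$ is an $(n-1)$-cell. In particular, when $z\in W_j$, a basis element is thin if it has two thin neighbours. We call this the \emph{neighbour rule}.

\begin{proposition}\label{P4.2}
An element $z\in(\alpha C)_m$ is in~$W_j$ if and only if it is thin on~$T_j$.
\end{proposition}

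\begin{proof}
Wedges are thin on~$T_j$ because $\rho$~annihilates the relevant basis elements. Conversely, suppose that $z$~is thin on~$T_j$. We write~$\rho$ for $\nu\rho$. Let $\tau$ be an $n$-dimensional basis element containing $j-1$ and $j+1$ but not~$j$, and put $\sigma=\tau\cup\{j\}$. Let $c$ and~$c'$ be the two cells $d_n^\pm\langle\sigma\rangle$, where $\tau$~occurs in the $n$-chain of~$c$. Then $zc=zc'$, since $\sigma$~is thin. We claim that
\begin{equation}\label{E4.1}
z\langle\tau\rangle=zc'.
\end{equation}

Each of $f_-,f_+,f_0$ takes $\sigma$ and~$\tau$ to the same set. By Lemma~\ref{L2.4}, $\rho\langle\sigma\rangle=\rho\langle\tau\rangle$, and so $\rho c=\rho\langle\tau\rangle$. Apply Lemma~\ref{L2.5} to~$c$ with $e=\langle\tau\rangle$, and suppose inductively that $\rho e_{k-1}=\rho e$ and $ze_{k-1}=ze$. Then
$$d_{k-1}^-\rho a_k=d_{k-1}^-\rho c=d_{k-1}^-\rho e_{k-1}=d_{k-1}^+\rho a_k.$$
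The $k$-chain of $\rho a_k$ is therefore a cycle, and it is zero by Lemma~\ref{L2.3}. Hence every term in the $k$-chain of~$a_k$ contains~$T_j$, and both $\rho a_k$ and $za_k$ are $(k-1)$-cells. The same holds for~$b_k$. It follows that $\rho e_k=\rho e$ and $ze_k=ze$. The case $k=n$ gives~\eqref{E4.1}.

The wedge $z\rho$ is also thin on~$T_j$. We show by induction on~$n$ that $z$ and $z\rho$ agree on $n$-dimensional atoms. This is clear for atoms of~$P$. For an atom containing~$T_j$, the values are the same as those on its $(n-1)$-source, so they agree. The remaining atoms have the form~$\langle\tau\rangle$; here we use~\eqref{E4.1}, noting that $c'$~is a composite of atoms already dealt with. Therefore $z=z\rho\in W_j$.
\end{proof}

\begin{proposition}\label{P4.3}
The nerve $\alpha C$ is a set with complicial identities, functorially in~$C$.
\end{proposition}

\begin{proof}
The formulae for $\d_i$ and $\d_{i+2}$ in~(1) hold by definition. Each other axiom says that its left side~$B$ is a certain wedge. Except in~(5), it suffices to show that $B$~is thin on the appropriate set~$T_k$, because the two factors are then found by taking faces. For the rest of~(1) this thinness is clear, and for~(2) it holds because $\e_kx$ is thin on $\{k,k+1\}$.

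In~(3), a basis element containing~$T_{i+2}$ either contains~$T_{i+1}$ or lies in the face $\d_iB=y\w_iz$; in both cases it is thin. Axiom~(4) is symmetrical.

In~(5) we know from~(3) that $B=(x\w_iy)\w_{i+1}\d_{i+1}B$, so it suffices to show that $\d_{i+1}B\in W_{i+1}$. Take a basis element for~$B$ containing $i,i+2,i+3$ but not $i+1$. One neighbour contains~$T_{i+2}$. The other contains $i,i+1,i+3$ and lies in the face $\d_{i+2}B\in W_{i+1}$. Both are thin, so the neighbour rule applies.

In~(6) the two factors of the composite~$A$ are thin on $\{i,\ldots,i+3\}$, so the neighbour rule for their wedge shows that $A$~is thin on this set too. Let $\tau$ be a basis element for~$B$ containing~$T_{i+3}$. If $\tau$~omits~$i$, it is thin because $\d_iB\in W_{i+2}$. If it contains $i$ and $i+1$, it is thin because $B\in W_{i+1}$. Otherwise one neighbour is of the first kind, and the other contains $i,i+1,i+3,i+4$ and lies in $\d_{i+2}B=A$; again both are thin.

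In~(7) the factors of~$B$ are thin on~$T_{i+1}$, which is disjoint from~$T_{j+1}$. By the neighbour rule, $B$~is thin on~$T_{i+1}$.
\end{proof}

For a Steiner complex~$K$ we write $\lambda K=\alpha\nu K$. By Theorem~\ref{T2.2} its elements are the morphisms $x\colon\Delta(m)\to K$, and the definition of~$\rho$ gives
\begin{equation}\label{E4.2}
x\w_iy=\e_{i+1}x-\e_i^2\d_{i+1}y+\e_iy,\qquad
x\circ_iy=x-\e_i\d_{i+1}y+y.
\end{equation}
In particular $x$~is determined by $x\circ_iy$ and~$y$. We say that a chain map on $\Delta(m)$ \emph{kills} a set of vertices if it vanishes on all basis elements containing that set. Then $W_j\subset\lambda K$ consists of the elements which kill~$T_j$.

\section{Factorisations in mapping cones}\label{S5}

We now show how to build any element in the nerve of a mapping cone from a degenerate cone by successive compositions.

\begin{definition}\label{D5.1}
The \emph{mapping cone}~$M$ of a morphism $\phi\colon K\to L$ is obtained from~$L$ by adjoining a vertex~$t$, with $\e t=1$, and an $(n+1)$-dimensional basis element $at$ for each $n$-dimensional basis element~$a$ of~$K$. The notation $at$ is extended linearly in~$a$, and
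$$\d(at)=\begin{cases}(\e a)t-\phi a&(n=0),\\ (\d a)t-(-1)^n\phi a&(n>0).\end{cases}$$
\end{definition}

In this section and the next, we assume that $K$, $L$ and~$M$ are Steiner complexes. For $g\in(\lambda K)_{r-1}$ define $\hat g\in(\lambda M)_r$ by
$$\hat g\sigma=\phi g\sigma,\qquad\hat g[\sigma,r]=(g\sigma)t,\qquad\hat g[r]=t,$$
where $\sigma\subset\{0,\ldots,r-1\}$. By~\eqref{E4.2}, $g\mapsto\hat g$ is a morphism $\lambda K\to(\lambda M)/t$, and $\pi\hat g=\phi g$. When $r=0$ we allow a formal empty element~$g$, which serves as the face of every vertex of $\lambda K$, and we put $\hat g=t$.

Let $x\in(\lambda M)_m$. Each $x[i]$ is a vertex, being nonnegative of augmentation~$1$. Let $s$ be the number of indices~$i$ with $x[i]=t$, and put $r=m+1-s$. For $\sigma$ of positive dimension write $x\sigma=x_L\sigma+(x_K\sigma)t$ with $x_L\sigma\in L$ and $x_K\sigma\in K$.

\begin{proposition}\label{P5.2}
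The element~$x$ takes the face $\{0,\ldots,r-1\}$ into~$L$, and it is constant at~$t$ on the face $\{r,\ldots,m\}$. If $r,s>0$ then $g\sigma=x_K[\sigma,r]$ defines an element $g\in(\lambda K)_{r-1}$.
\end{proposition}

\begin{proof}
For $i<k$ the coefficient of~$t$ in $x[k]-x[i]$ is $\e x_K[i,k]\geq0$. Hence $x[i]=t$ exactly when $i\geq r$; also $x_K[i,k]=0$ for $k<r$, and $\e x_K[i,r]=1$ for $i<r$. In dimensions at least~$2$ we have $\d x_K=x_K\d$. By induction on dimension and Lemma~\ref{L2.3}, $x_K$~vanishes on the first face, and $x$~vanishes in positive dimensions on the second. It follows that $g$~is a chain map, and it preserves augmentation and nonnegativity.
\end{proof}

\begin{notation}\label{N5.3}
Suppose that $s>0$. Let $c_p$ be the self-map of $\{0,\ldots,m\}$ which moves $p,\ldots,r$ to~$r$, and let $e_p$ be the one which moves $p+1$ to~$p$; all other points are fixed. Put
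\begin{gather*}
y=\e_r^{s-1}\hat g,\qquad h=x-y,\\
v_p=y+hc_p\quad(0\leq p\leq r),\qquad u_p=ye_p+hc_{p+1}\quad(0\leq p<r).
\end{gather*}
When necessary we write $u_p(x)$ and $v_p(x)$.
\end{notation}

\begin{proposition}\label{P5.4}
The chain maps $u_p$ and~$v_p$ belong to $\lambda M$, and
$$v_0=y,\qquad v_{p+1}=u_p\circ_pv_p,\qquad v_r=x.$$
They have the following properties.

\textup{(a)} Each $v_q$ has the same $r$, $s$ and~$g$ as~$x$. We have $u_p(v_q)=u_p$ for $p<q$, and $u_p(v_q)\in\im\e_p$ for $p\geq q$; also $v_p(v_q)=v_{\min(p,q)}$.

\textup{(b)} If $i\neq p,p+1,r$, then $\d_iu_p=u_{p'}(\d_ix)$ and $\d_iv_p=v_{p'}(\d_ix)$, where $p'=p-1$ for $i<p$ and $p'=p$ otherwise.

\textup{(c)} If $p<r-1$, then $u_p=u_p(\d_{p+1}x)\w_pv_p(\d_{p+1}x)$, and $u_p$ has $s$~vertices at~$t$. The element $u_{r-1}$ has $s-1$ vertices at~$t$.
\end{proposition}

\begin{proof}
If $r\in\sigma$, then $h\sigma$ is $0$, $x_L\sigma$ or $x\sigma$, according as $\sigma$ is $[r]$, has other terms all less than~$r$, or has a term greater than~$r$. In all cases $h\sigma\geq0$. It follows that $v_p\sigma\geq0$ when $\sigma$~meets $\{p,\ldots,r\}$; otherwise $v_p\sigma=x\sigma$. The same argument applies to~$u_p$ with $\{p+1,\ldots,r\}$. Both maps preserve the augmentation, so they are in $\lambda M$. Their vertices are read off from $h[r]=0$; in particular vertex~$r$ of~$u_{r-1}$ is $y[r-1]$, which lies in~$L$.

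Clearly $v_r=x$, and $v_0=y$ because $h$~vanishes on the face $\{r,\ldots,m\}$. The maps $c_{p+1}$ and~$c_p$ give the same function when we omit $p$ and $p+1$ respectively from their domains, so $\d_pu_p=\d_{p+1}v_p$. Since $c_pe_p=c_p$, formula~\eqref{E4.2} gives
$$u_p\circ_pv_p=u_p-v_pe_p+v_p=y+hc_{p+1}=v_{p+1}.$$

(a) The chain $hc_q[\sigma,r]$ lies in~$L$, so $v_q$~has the same~$g$ as~$x$. Passing from~$x$ to~$v_q$ therefore preserves~$y$ and replaces~$h$ by $hc_q$. Now use $c_qc_p=c_{\min(p,q)}$, noting that for $p\geq q$ we get $u_p(v_q)=ye_p+hc_q=v_qe_p$.

(b) Passing from~$x$ to $\d_ix$ replaces~$g$ by $\d_ig$ if $i<r$, and preserves~$g$ if $i>r$. In both cases it replaces $y$ and~$h$ by $\d_iy$ and $\d_ih$. Hence
\begin{equation}\label{E5.1}
\d_iv_q=\begin{cases}v_{q-1}(\d_ix)&(i<q),\\ v_q(\d_ix)&(i\geq q,\ i\neq r).\end{cases}
\end{equation}
The formula for $\d_iu_p$ follows from~\eqref{E3.1} by cancellation.

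(c) For $p<r-1$ the map $ye_p$ kills $\{p,p+1\}$ and $hc_{p+1}$ kills $\{p+1,p+2\}$, so $u_p=a\w_pa'$ for some $a,a'$. By \eqref{E3.1} and~\eqref{E5.1},
\begin{gather*}
a'=\d_pu_p=\d_{p+1}v_p=v_p(\d_{p+1}x),\\
a\circ_pa'=\d_{p+1}u_p=\d_{p+1}v_{p+1}=v_{p+1}(\d_{p+1}x).
\end{gather*}
Cancellation gives $a=u_p(\d_{p+1}x)$.
\end{proof}

For a morphism $G\colon\lambda K\to X/b$, we let $Gg=b$ when $g$~is empty.

\begin{proposition}\label{P5.5}
Suppose that $s>0$ and $x\in W_j$. Then $\e_r^{s-1}Gg$ is in the subset~$W_j$ of~$X$ for every morphism $G\colon\lambda K\to X/b$. If $r>0$ then $u_{r-1}\in W_j$.
\end{proposition}

\begin{proof}
If $j\geq r$ then $\e_r^{s-1}Gg\in\im\e_j$. If $j=r-1$ then $g$~kills $\{j-1,j\}$. Being a chain map, $g$~is then in $\im\e_{j-1}$, and so is $\e_r^{s-1}Gg$. If $j<r-1$ then $g$~kills~$T_j$, so $Gg\in W_j$ and Proposition~\ref{P3.5} applies. This proves the first statement.

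Taking $Gg=\hat g$, we find that $y$~kills~$T_j$; hence so does~$h$. Since $u_{r-1}=ye_{r-1}+h$, it remains to show that $ye_{r-1}$ kills~$T_j$. If $r\notin T_j$ then $e_{r-1}$ fixes~$T_j$. If $r=j$ or $r=j+1$ then $e_{r-1}$ identifies two points of~$T_j$. If $r=j-1$ then $e_{r-1}$ fixes $\{j,j+1\}$, which is killed by~$y$.
\end{proof}

\section{The universal property of a mapping cone}\label{S6}

A morphism $F\colon\lambda M\to X$ determines a morphism $F_0=F|\lambda L$, a vertex $b=Ft$, and a morphism $G\colon\lambda K\to X/b$ given by $Gg=F\hat g$. We show that these data are subject to just one relation.

\begin{theorem}\label{T6.1}
Let $X$ be a set with complicial identities. Then $F\mapsto(F_0,b,G)$ is a bijection from $\Hom(\lambda M,X)$ to the set of triples
$$F_0\colon\lambda L\to X,\qquad b\in X_0,\qquad G\colon\lambda K\to X/b$$
such that $\pi G=F_0(\lambda\phi)$.
\end{theorem}

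\begin{proof}
The relation holds for every~$F$ because $\pi\hat g=\phi g$. Given a triple, we define $Fx$ by induction on the pair $(s,m)$, ordered lexicographically, where $m$~is the dimension of~$x$ and $s$~is its number of vertices at~$t$. For $s=0$ we use~$F_0$. We maintain the following conditions, the last two applying when $s>0$.

(i) $\d_iFx=F\d_ix$ for all~$i$.

(ii) If $x\in W_j$ then $Fx\in W_j$.

(iii) $Fv_0=\e_r^{s-1}Gg$ and $Fv_{p+1}=Fu_p\circ_pFv_p$.

(iv) If $x\in W_j$ and $p\neq j$, then $(Fu_p,Fv_p)$ is $j$-admissible at~$p$.

Fix $(s,m)$ with $s>0$, and call an element \emph{earlier} if its pair is smaller. By (i) and~(ii), $F(a\w_ia')=Fa\w_iFa'$ whenever $a\w_ia'$ is earlier. Also $F\e_ia=\e_iFa$ whenever $\e_ia$ is earlier. Indeed axiom~(2) reduces this to the case of a vertex~$a$, and then either $a\in\lambda L$, or $a=t$ and (iii)~applies.

Let $x$ have pair $(s,m)$. Its faces are earlier, and so is~$u_{r-1}$. Define
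$$\bar u_p=\begin{cases}
Fu_p(\d_{p+1}x)\w_pFv_p(\d_{p+1}x)&(p<r-1),\\
Fu_{r-1}&(p=r-1).
\end{cases}$$
For $p<r-1$ this is $F\d_{p+2}u_p\w_pF\d_pu_p$, by Proposition~\ref{P5.4}(c). In all cases
\begin{equation}\label{E6.1}
\d_i\bar u_p=F\d_iu_p\quad\text{for all $i$.}
\end{equation}
For $p=r-1$ this is~(i). For $p<r-1$ it follows from (iii) for $\d_{p+1}x$ when $i=p+1$, and from axiom~(1) and the preservation of earlier wedges otherwise. We now put
$$z_0=\e_r^{s-1}Gg,\qquad z_{p+1}=\bar u_p\circ_pz_p,\qquad Fx=z_r.$$

\emph{Existence of the composites, and condition}~(i). We show by induction on~$p$ that $z_p$~is defined and that $\d_iz_p=F\d_iv_p$ for all~$i$.

Let $p=0$. For $i\neq r$ the claim follows from \eqref{E5.1} and (iii) for $\d_ix$. For $i=r$ and $s>1$ the face is the same as for $i=r+1$. For $i=r$ and $s=1$ the claim is the relation $\pi Gg=F_0(\phi g)$.

If the claim holds for~$p$, then $\d_p\bar u_p=\d_{p+1}z_p$ by~\eqref{E6.1}, so $z_{p+1}$ is defined. Its faces are given by~\eqref{E3.1}, and they are correct for $i=p$ and $i=p+1$. For any other~$i$ we need to know that $F$~preserves the composite $\d_iu_p\circ_{p'}\d_iv_p$. If $i\neq r$, this is (iii) for $\d_ix$, by Proposition~\ref{P5.4}(b). If $i=r$, it holds because the wedge $\d_ru_p\w_p\d_rv_p$ has only $s-1$ vertices at~$t$ and is therefore earlier. The case $p=r$ of the claim is~(i).

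\emph{Condition}~(ii). Let $x\in W_j$. We first locate the elements~$\bar u_p$. By Proposition~\ref{P5.5} and~(ii), $\bar u_{r-1}\in W_j$. Let $p<r-1$. If $p\leq j-3$ then $\d_{p+1}x\in W_{j-1}$, and if $p\geq j+1$ then $\d_{p+1}x\in W_j$. In both cases (iv) for $\d_{p+1}x$ and Proposition~\ref{P3.4} give $\bar u_p\in W_j$. For the remaining values of~$p$ we use the fact that $\bar u_p\in W_{p+1}$ by construction. Altogether $\bar u_p\in W_j$, with two possible exceptions:
$$\bar u_{j-2}\in W_{j-1}\subset V_{j-1}\quad(j-2<r-1),\qquad
\bar u_j\in W_{j+1}\quad(j<r-1).$$

It follows by induction on~$p$ that $z_p\in W_j$, with the possible exception that $z_{j+1}\in V_j$ when $j+1<r$. Indeed $z_0\in W_j$ by Proposition~\ref{P5.5}. If $p=j<r-1$, then $z_{p+1}\in V_j$ by the definition of~$V_j$. In every other case $(\bar u_p,z_p)$ is $j$-admissible at~$p$, and $z_{p+1}\in W_j$ by Proposition~\ref{P3.4}. In particular $Fx=z_r\in W_j$.

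\emph{Conditions} (iii) \emph{and}~(iv). We now have (i) and~(ii) for all elements with pair $(s,m)$. Applied to~$u_p$, they show that $Fu_p=\bar u_p$. Next apply the construction to~$v_q$ in place of~$x$, using Proposition~\ref{P5.4}(a). The initial element~$z_0$ and the factors~$\bar u_p$ with $p<q$ are unchanged. The factors with $p\geq q$ are in $\im\e_p$, by axiom~(2) and the preservation of earlier degeneracies, so they are identities for~$\circ_p$. Therefore $Fv_q=z_q$. This gives~(iii), and (iv)~is the admissibility shown above.

The induction is complete, and $F$~preserves faces, wedges and degeneracies. If $x=\hat g$ then $x=v_0$, so $F\hat g=Gg$ by~(iii); this includes $Ft=b$. Finally, Proposition~\ref{P5.4} shows that any morphism with the given triple satisfies the recursion defining~$F$, so $F$~is unique.
\end{proof}

\section{From complicial identities to $\omega$-categories}\label{S7}

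Let $X$ be a set with complicial identities. We apply Theorem~\ref{T6.1} first to identity maps and then to constant maps. Write~$\iota_n$ for the identity of $\Delta(n)$, regarded as an element of $\lambda\Delta(n)$.

\begin{proposition}\label{P7.1}
Evaluation at~$\iota_n$ is a bijection
$$\Hom(\lambda\Delta(n),X)\to X_n.$$
\end{proposition}

\begin{proof}
For $n=0$ this holds because constant elements are closed under wedges. For $n>0$, the complex $\Delta(n)$ is the mapping cone of the identity of $\Delta(n-1)$, and $\iota_n=\hat\iota_{n-1}$. In Theorem~\ref{T6.1} the component~$F_0$ is now determined by~$G$. By induction, morphisms therefore correspond to elements of $\coprod_b(X/b)_{n-1}=X_n$.
\end{proof}

Let $\Sigma K$ be the mapping cone of the unique morphism $K\to\Delta(0)$; thus $\Sigma D(n)=D(n+1)$. For a simple complex~$K$ the complex $\Sigma K$ is simple, and Theorem~\ref{T6.1} gives a bijection
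\begin{equation}\label{E7.1}
\Hom(\lambda\Sigma K,X)\cong\coprod_{a,b\in X_0}\Hom(\lambda K,X(a,b)),
\end{equation}
natural in $K$ and~$X$.

\begin{proposition}\label{P7.2}
The functor $\Hom(\lambda(-),X)$ takes the colimits~\eqref{E2.1} to limits.
\end{proposition}

\begin{proof}
We use induction on $p_0+\ldots+p_k$, for all~$X$ at once. The case $k=0$ is trivial. Let $k>0$ and let $S$ be the colimit.

If every~$q_i$ is positive, then the diagram and its colimit are obtained by applying~$\Sigma$ to a smaller diagram and its colimit. The result follows from~\eqref{E7.1} and the inductive hypothesis for the $X(a,b)$, since coproducts of sets commute with connected limits.

Otherwise cut the diagram at the last~$q_i$ which is zero. The left part has a simple colimit~$L$, and the right part has colimit $\Sigma K$ with $K$ simple. The complex~$S$ is obtained by attaching the initial vertex of $\Sigma K$ to a vertex~$v$ of~$L$, so it is the mapping cone of the morphism $K\to\Delta(0)\to L$ with value~$v$. By Theorem~\ref{T6.1} and~\eqref{E7.1},
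$$\Hom(\lambda S,X)\cong\Hom(\lambda L,X)\times_{X_0}\Hom(\lambda\Sigma K,X).$$
Now apply the inductive hypothesis to the two parts.
\end{proof}

\begin{notation}\label{N7.3}
Let $\beta X$ be the $\omega$-category given by Propositions \ref{P7.2} and~\ref{P2.6}, so that $(\beta X)_n=\Hom(\lambda D(n),X)$.
\end{notation}

Thus $\beta$~is a functor, and there are natural bijections
\begin{equation}\label{E7.2}
(\beta X)_0\cong X_0,\qquad(\beta X)_{n+1}\cong\coprod_{a,b}\bigl(\beta(X(a,b))\bigr)_n.
\end{equation}

\section{The equivalence of categories}\label{S8}

It remains to compare $\alpha$ and~$\beta$. For an $\omega$-category~$C$, the functor~$\alpha$ gives functions
$$\Hom(\nu S,C)\to\Hom(\lambda S,\alpha C)$$
natural in the simple complex~$S$. By Proposition~\ref{P2.6} they define a natural morphism $\kappa_C\colon C\to\beta\alpha C$.

\begin{proposition}\label{P8.1}
The morphism~$\kappa_C$ is an isomorphism.
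\end{proposition}

\begin{proof}
By Proposition~\ref{P7.1}, $\alpha\colon\Hom(A,C)\to\Hom(\alpha A,\alpha C)$ is bijective for $A=\nu\Delta(n)$, and hence for every retract of $\nu\Delta(n)$. It therefore suffices to show that $\nu D(n)$ is such a retract. Define $q_n\colon\Delta(n)\to D(n)$ by $q_0=\iota_0$ and $q_{n+1}=\hat q_n$. Then $q_n$~preserves the top basis element, so $\nu q_n$ takes the top atom to the generator of $\nu D(n)$. The morphism $\nu D(n)\to\nu\Delta(n)$ representing the top atom is thus a section of $\nu q_n$.
\end{proof}

\begin{proposition}\label{P8.2}
If $f\colon X\to Y$ is a morphism of sets with complicial identities and $\beta f$ is an isomorphism, then $f$~is an isomorphism.
\end{proposition}

\begin{proof}
We show by induction on~$n$ that every such~$f$ is bijective in dimension~$n$. By~\eqref{E7.2} this is true for $n=0$, and the induced morphisms $X(a,b)\to Y(fa,fb)$ satisfy the same hypothesis as~$f$.

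Let $n>0$, and let $X_n^i$ be the set of elements of~$X_n$ whose face $\{0,\ldots,i\}$ is constant. Then $X_n^{n-1}=\coprod_{a,b}X(a,b)_{n-1}$, so $f$~gives a bijection $X_n^{n-1}\to Y_n^{n-1}$ by the inductive hypothesis. For $i\leq n-2$, let $c$ correspond to $(b,y,z)$ as in Proposition~\ref{P3.7}. The face $\{0,\ldots,i+1\}$ of~$b$ is obtained by applying~$\e_i$ to the face $\{0,\ldots,i\}$ of~$c$, so $c\in X_n^i$ if and only if $b\in X_n^{i+1}$. The entries $y,z$ and the equations on the triples lie in dimensions less than~$n$, where $f$~is bijective. By downward induction on~$i$, every $X_n^i\to Y_n^i$ is a bijection. Since $X_n^0=X_n$, the result follows.
\end{proof}

\begin{theorem}\label{T8.3}
The functors $\alpha$ and~$\beta$ are mutually inverse equivalences between the category of $\omega$-categories and the category of sets with complicial identities.
\end{theorem}

\begin{proof}
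In view of Proposition~\ref{P8.1}, we need only a natural isomorphism $\eta_X\colon X\to\alpha\beta X$. For $x\in X_m$, let $\tilde x\colon\lambda\Delta(m)\to X$ be the morphism with $\tilde x\iota_m=x$, and put
$$\eta_X(x)=(\beta\tilde x)\kappa_{\nu\Delta(m)}\colon\nu\Delta(m)\to\beta X.$$
This is a natural transformation of graded sets. If $X=\alpha C$ then $\tilde x=\alpha x$, so $\eta_{\alpha C}=\alpha\kappa_C$ by the naturality of~$\kappa$. For arbitrary~$X$ it follows that each composite
$$\eta_X\tilde x=(\alpha\beta\tilde x)\eta_{\lambda\Delta(m)}$$
is a morphism. Hence $\eta_X$ is simplicial. It also preserves~$W_j$, because an element $x\in W_j$ is the image under~$\tilde x$ of the wedge $\d_{j+1}\iota_m\w_{j-1}\d_{j-1}\iota_m$. Therefore $\eta_X$ is a morphism.

Let $F\colon\lambda D(n)\to X$ be an $n$-cell of $\beta X$. The morphism $\nu D(n)\to\beta X$ representing this cell is $(\beta F)\kappa_{\nu D(n)}$. Consequently
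$$\kappa_{\beta X}(F)=(\alpha\beta F)(\alpha\kappa_{\nu D(n)})
=(\alpha\beta F)\eta_{\lambda D(n)}=\eta_XF=(\beta\eta_X)(F).$$
Thus $\beta\eta_X=\kappa_{\beta X}$, which is an isomorphism by Proposition~\ref{P8.1}. By Proposition~\ref{P8.2}, $\eta_X$~is an isomorphism.
\end{proof}

\end{document}
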